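\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\Area}{area}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Volume Comparison for Convex Hyperbolic Polyhedra\\
through Their Polar Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
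\maketitle

\begin{abstract}
We study how the volume of a convex polyhedron in hyperbolic \(3\)-space depends on its spherical polar. We prove that the dependence is monotone: if the polar of \(P\) admits a \(1\)-Lipschitz homeomorphism onto the polar of \(Q\), then \(\Vol(P)\ge\Vol(Q)\), with equality only for an isometry. For the inequality it is enough to control the lengths of the polar edges of \(P\). The combinatorial types and the angles are arbitrary, and no deformation from \(P\) to \(Q\) is assumed. It follows that the volume of a smooth convex body is monotone in its third fundamental form. It also follows that the regular tetrahedron, cube and dodecahedron with dihedral angle \(\alpha\) minimize volume among all polyhedra with angles at most \(\alpha\) whose faces have at least three, four and five sides, respectively. The proof combines the Schl\"afli formula and Reshetnyak's majorization theorem with an energy identity for splitting a vertex and a spinorial obstruction to collapse.
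\end{abstract}

\section{Introduction}

Andreev's theorem classifies finite-volume convex hyperbolic polyhedra with non-obtuse dihedral angles \cite{AndreevCompact,AndreevFinite}. The theorem of Hodgson and Rivin classifies compact convex polyhedra with arbitrary angles \cite{HR}. The invariant in the second classification is the \emph{spherical polar} \(P^\circ\), a spherical cone metric on \(S^2\). It contains the dual graph \(\Gamma(P)\) of the polyhedron, and the length of an edge \(e\) of this graph is the exterior dihedral angle \(\theta_e(P)\). By the Schl\"afli formula, volume decreases along any deformation which shortens the polar edges.

Many volume estimates rest on this observation. For non-obtuse polyhedra the deformations come from Andreev's theorem, as in the work of Atkinson \cite{Atkinson2009,Atkinson2011}. Inoue constructed a deformation which deletes an edge of a right-angled polyhedron, and deduced that the dodecahedron is the smallest compact right-angled polyhedron \cite{Inoue}. Egorov extended this surgery to equiangular polyhedra. He proved that the regular tetrahedron, whenever it exists, is the smallest equiangular polyhedron with its angle \cite{Egorov}. In each case the main difficulty is to construct the deformation. Once obtuse angles are allowed, the set of angle vectors of a given combinatorial type need not be convex \cite{Diaz}, and between different types there is no evident path at all.

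The surgeries of Inoue and Egorov use, as an auxiliary tool, a \(1\)-Lipschitz map from the polar of the larger polyhedron to the polar of the smaller one. In this paper we show that a contraction of this kind already implies the volume inequality.

Let \(Q\) be a compact polyhedron. A \emph{drawing} of \(P\) on \(Q^\circ\) is an embedding of \(\Gamma(P)\) in \(Q^\circ\) with piecewise geodesic edges. We write \(|e|\) for the length of a drawn edge. Since \(\Gamma(P)\) is \(3\)-connected, the regions of a drawing are discs which correspond to the vertices of \(P\). A drawing is a \emph{net} if every region has area less than \(2\pi\). This condition says that the graph is wrapped around \(Q^\circ\), and is not, for instance, drawn inside a tiny disc.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(P\) be a finite-volume and \(Q\) a compact convex polyhedron in \(\HH^3\). Suppose that \(P\) has a net on \(Q^\circ\) with \(|e|<\theta_e(P)\) for every edge \(e\). Then
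\[
        \Vol(P)>\Vol(Q).
\]
If \(P\) is compact and, for every \(\eps>0\), has a net on \(Q^\circ\) with \(|e|<\theta_e(P)+\eps\) for every \(e\), then \(\Vol(P)\ge\Vol(Q)\).
\end{theorem}

The first consequence is that volume is a monotone function of the polar metric. For a smooth body, this metric is the third fundamental form \(\III\).

\begin{theorem}\label{thm:lip}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let \(P,Q\) be compact convex polyhedra in \(\HH^3\), and let \(f\colon P^\circ\to Q^\circ\) be a \(1\)-Lipschitz homeomorphism. Then \(\Vol(P)\ge\Vol(Q)\), with equality if and only if \(f\) is an isometry.
\item Let \(K,L\subset\HH^3\) be smooth compact convex bodies with positive principal curvatures. If a diffeomorphism \(f\colon\partial K\to\partial L\) satisfies \(f^*\III_L\le\III_K\), then \(\Vol(K)\ge\Vol(L)\).
\end{enumerate}
\end{theorem}

The second consequence involves only combinatorics and dihedral angles. We say that a trivalent polyhedron \(Q\) is obtained from \(P\) by \emph{merging faces} if the faces of \(P\) are partitioned into groups, indexed by the faces of \(Q\), with two properties. Each group is connected in \(\Gamma(P)\), and two distinct groups contain adjacent faces exactly when the corresponding faces of \(Q\) are adjacent. An edge of \(P\) between different groups then lies \emph{over} an edge of \(Q\).

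\begin{theorem}\label{thm:angles}
Let \(P,Q\) be finite-volume convex polyhedra in \(\HH^3\). Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item They have the same combinatorial type, and each dihedral angle of \(P\) is at most the corresponding angle of \(Q\).
\item \(Q\) is trivalent and is obtained from \(P\) by merging faces, and the dihedral angle at each edge of \(P\) lying over an edge of \(Q\) is at most the angle at that edge of \(Q\).
\end{enumerate}
Then \(\Vol(P)\ge\Vol(Q)\). The inequality is strict if some angle inequality is strict or some group has more than one face.
\end{theorem}

The volume inequalities for the edge surgeries of \cite{Inoue,Egorov} are instances of (b) in which two faces are merged. No condition on prismatic circuits is needed here.

Put
\[
        \alpha_3=\arccos\frac13,\qquad \alpha_4=\frac\pi2,\qquad
        \alpha_5=\arccos\Bigl(-\frac1{\sqrt5}\Bigr).
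\]
For \(m=3,4,5\), let \(\Pi_m(\alpha)\) be the regular hyperbolic tetrahedron, cube and dodecahedron with dihedral angle \(\alpha\). It exists with finite volume for \(\pi/3\le\alpha<\alpha_m\).

\begin{theorem}\label{thm:regular}
Let \(m\in\{3,4,5\}\) and \(\pi/3\le\alpha<\alpha_m\). Let \(P\) be a finite-volume convex polyhedron whose dihedral angles are at most \(\alpha\) and whose faces have at least \(m\) sides. Then
\[
        \Vol(P)\ge\Vol(\Pi_m(\alpha)),
\]
and equality forces \(P\) to be isometric to \(\Pi_m(\alpha)\).

In particular, the unique smallest trivalent equiangular polyhedron with angle \(\alpha\) is the tetrahedron on \([\pi/3,\alpha_3)\), the cube on \([\alpha_3,\alpha_4)\), and the dodecahedron on \([\alpha_4,\alpha_5)\). For other angles there are no trivalent equiangular polyhedra.
\end{theorem}

This contains the minimality theorems of Egorov and Inoue quoted above. The cube is the candidate named in \cite[Section~1]{Egorov4}.

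To prove the main theorem, we minimize volume among polyhedra which have a sufficiently short net on \(Q^\circ\), and show that the minimizer is close to \(Q\). Three moves lower the volume: increasing a dihedral angle, splitting a vertex, and cutting off a vertex. For compact polyhedra the first move is provided by the local rigidity theorem of Mazzeo, Montcouquiol and Weiss \cite{MM,Montcouquiol,Weiss}. Belletti used such deformations, continued through degenerations, in the maximum-volume problem \cite{Belletti}, and splittings of vertices were studied in \cite{MW}. We need local rigidity in the presence of ideal vertices, and we need the sign of the volume change under a splitting. We obtain both from the boundary identity of Hodgson and Kerckhoff \cite{HK}.

We must also rule out Euclidean collapse of a minimizing sequence. The required statement is a variant of Gromov's dihedral rigidity \cite{Gromov,WXY,Bi}. We derive it from Brendle's work on the Dirac operator \cite{Brendle} by smoothing, as is done for related statements in \cite{Brendle,Bi}.

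Section~2 contains the tools from comparison geometry. Section~3 constructs the deformations, and Section~4 treats the Euclidean case. Section~5 proves that a minimizer exists, and Section~6 identifies it. The four theorems are proved in Section~7.

\section{Preliminaries}

\subsection{Polyhedra and spherical polars}

We regard \(\HH^3\) as the hyperboloid in \(\RR^{3,1}\). A \emph{polyhedron} is convex, of finite volume, and has nonempty interior. In the Klein model its closure is a Euclidean polytope in the closed unit ball. Its faces \(F_i\) have outward unit normals \(n_i\), and the exterior angle at \(e=F_i\cap F_j\) is given by \(\cos\theta_e=\langle n_i,n_j\rangle\). The same letter denotes an edge and its dual edge. The edges at a vertex \(v\) form a cycle \(\partial v\) in \(\Gamma(P)\).

By the Gauss--Bonnet formula, the sum of the exterior angles at \(v\) is less than \(2\pi\) if \(v\) is finite, and equal to \(2\pi\) if \(v\) is ideal. It exceeds \(2\pi\) for a vertex outside the closed ball whose edges meet \(\HH^3\).

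If \(P\) is compact, \(P^\circ\) is the set of outward unit normals of its supporting planes, with the length metric induced from \(\RR^{3,1}\). The normals at a vertex \(v\) form a strictly convex spherical polygon \(C_v\) of area less than \(2\pi\), with sides \(\theta_e\). The angle of \(C_v\) at \(n_i\) is the exterior angle of the polygon \(F_i\) at \(v\). Hence the cone angle at \(n_i\) is \(2\pi+\Area(F_i)\).

\begin{theorem}[{Hodgson--Rivin \cite[Theorem~1.1]{HR}}]\label{thm:HR}
Every closed local geodesic in the polar of a compact polyhedron is longer than \(2\pi\). Compact polyhedra with isometric polars are isometric.
\end{theorem}

\subsection{The Schl\"afli formula}

For a smooth deformation of a compact polyhedron with fixed combinatorics and edge lengths \(l_e\),
\begin{equation}\label{eq:schlafli}
        d\Vol=\frac12\sum_e l_e\,d\theta_e .
\end{equation}
The formula remains valid with ideal vertices if the angles at these vertices are kept constant and the corresponding terms are omitted \cite{Milnor}. Volume is continuous when the vertices converge to distinct points of the closed ball.

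\subsection{Majorization}

Throughout Sections~2, 5 and~6 we fix a compact polyhedron \(Q\) and put \(X=Q^\circ\). Its area is greater than \(4\pi\). A finite spherical complex which satisfies the link condition is \(\CAT(1)\) unless it contains an isometrically embedded circle shorter than \(2\pi\) \cite[Theorem~II.5.4]{BH}. Thus \(X\) is \(\CAT(1)\). We denote the sphere of radius \(\mu\) by \(S^2_\mu\).

\begin{theorem}[Reshetnyak \cite{Reshetnyak}]\label{thm:resh}
Let \(c\) be a closed curve of length less than \(2\pi\mu\) in a \(\CAT(\mu^{-2})\) space. There are a convex region \(C\subset S^2_\mu\), possibly degenerate, and a \(1\)-Lipschitz map of \(C\) to the space which takes \(\partial C\) to \(c\) and preserves arclength on \(\partial C\).
\end{theorem}

A closed curve \(c\) of length \(L<2\pi\) in \(S^2\) lies in a cap of radius \(L/4\). In polar coordinates \((r,\psi)\) on an open hemisphere containing \(c\), put
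\[
        \cA(c)=\int_c(1-\cos r)\,d\psi .
\]
Then \(|\cA(c)|\le L\). The signed area of any \(2\)-chain bounded by \(c\) is congruent to \(\cA(c)\) modulo \(4\pi\). Hence \(\cA(c)\) does not depend on the hemisphere. It is continuous under homotopies which do not increase length.

\begin{lemma}\label{lem:discs}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A simple closed polygon of length \(L<2\pi\) in \(X\) bounds exactly one disc of area less than \(2\pi\). This disc has area at most \(L\).
\item A closed polygonal disc \(D\subset X\) of area less than \(2\pi\) is \(\CAT(1)\) in its intrinsic metric \(d_D\).
\end{enumerate}
\end{lemma}

\begin{proof}
The image of the majorizing region covers one side of the polygon, and the area of that region is at most \(L\). Since \(\Area(X)>4\pi\), this proves (a). In (b) the link condition holds. An isometrically embedded circle would bound a subdisc with all interior angles at least \(\pi\). By Gauss--Bonnet, that subdisc would have area at least \(2\pi\).
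\end{proof}

We shall use two standard perturbations. First, an embedded graph with rectifiable edges can be uniformly approximated by drawings with the same vertices, whose edges are longer by at most \(\eps\). The areas of the regions then converge. Second, shortest paths in a polygonal disc from one point to several boundary points can be chosen to form a tree. They can therefore be replaced by polygonal arcs, longer by at most \(\eps\), whose interiors are disjoint and lie in the interior of the disc.

\subsection{The degree of a drawing}

Let \(f\) map the dual graph of a convex polytope to \(S^2\). Suppose that each edge has image shorter than \(\pi\), and each cycle \(\partial v\) has image shorter than \(2\pi\). Fill each \(f(\partial v)\) inside a hemisphere. The resulting map of spheres has degree
\[
        \deg f=\frac1{4\pi}\sum_v\cA(f(\partial v)).
\]
A path shorter than \(\pi\) can be deformed to a geodesic without increasing its length. Therefore \(\deg f\) depends only on the images of the vertices of the graph.

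Fix a regular point \(p\in X\). Define \(\Phi\colon X\to S^2\) by sending a point at distance \(r<\pi\) from \(p\) to the point at distance \(r\) from the north pole in the same direction. Send all other points to the south pole. The \(\CAT(1)\) angle comparison shows that \(\Phi\) is \(1\)-Lipschitz. It has degree one, because \(p\) is the only preimage of the north pole.

\begin{lemma}\label{lem:degree}
Consider a drawing on \(X\) whose edges are shorter than \(\pi\) and whose cycles \(\partial v\) are shorter than \(2\pi\). It is a net if and only if its composition with \(\Phi\) has degree \(\pm1\). In particular, if two such drawings have the same vertices and one is a net, then so is the other.
\end{lemma}

\begin{proof}
Let \(D_v\) be the regions, oriented as \(X\), and let \(\omega\) be the area form of \(S^2\). If \(\Area(D_v)<2\pi\), then \(\int_{D_v}\Phi^*\omega=\cA(\Phi(\partial D_v))\). Indeed, these numbers are congruent modulo \(4\pi\), and both lie in \((-2\pi,2\pi)\). Otherwise the same argument applies to the complement of \(D_v\), and the integral is larger by \(4\pi\). At most one region is of the second kind, by Lemma~\ref{lem:discs}. The degree is thus \(1\) for a net and \(0\) otherwise.
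\end{proof}

\subsection{Polygons on a larger sphere}

Let \(\mu>1\). If a nondegenerate triangle in \(S^2\) is replaced by the triangle in \(S^2_\mu\) with the same sides, its angles strictly decrease. So do the distances from each vertex to the interior points of the opposite side.

\begin{lemma}\label{lem:polygons}
Let \(C\subset S^2\) be a strictly convex polygon with vertices \(n_1,\dots,n_k\). Let \(\mu>1\), and let \(y_1,\dots,y_k\in S^2_\mu\) satisfy \(|y_iy_{i+1}|=|n_in_{i+1}|\), with indices modulo \(k\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(k\ge4\), then \(|y_iy_j|<|n_in_j|\) for some diagonal \(n_in_j\).
\item If \(k=3\) and \(y\) is a point of the triangle \(y_1y_2y_3\) other than a vertex, then some interior point \(w\) of \(C\) satisfies \(|wn_i|>|yy_i|\) for \(i=1,2,3\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that no diagonal is shorter. Since \(S^2_\mu\) is \(\CAT(1)\), the polygon \(y_1\dots y_k\) is majorized by a convex polygon \(C'\subset S^2\) with the same sides. The diagonals of \(C'\) are at least as long as those of \(C\), so its angles are at least as large. By Cauchy's arm lemma, \(C'\) is congruent to \(C\). Hence \(|y_iy_j|=|n_in_j|\) for all \(i,j\). Let \(n_1n_3\) and \(n_2n_4\) cross at \(z\), and let \(z'\) be the corresponding point of \(y_1y_3\). Then
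\[
        |y_2y_4|\le|y_2z'|+|z'y_4|<|n_2z|+|zn_4|=|n_2n_4|,
\]
a contradiction.

(b) Theorem~\ref{thm:resh} gives a \(1\)-Lipschitz map of \(C\) onto the triangle \(y_1y_2y_3\). A preimage \(w\) of \(y\) satisfies \(|wn_i|\ge|yy_i|\) for all \(i\). If \(w\) lies on a side, the inequality for the opposite vertex is strict. If \(w\) is interior, at least one inequality is strict as well. Otherwise the three angles at \(y\) would be smaller than those at \(w\), although both triples have sum \(2\pi\). In either case we can move \(w\) slightly, to an interior point, so as to increase its distances from the other two vertices.
\end{proof}

\section{Deformations of a polyhedron}

\subsection{An energy identity}

Let \(P\) be a polyhedron, and let \((\dot n_m)\) be an infinitesimal deformation of its face planes. A plane through a vertex \(v\) \emph{follows} a vector \(\dot v\) if \(\langle\dot n_m,v\rangle+\langle n_m,\dot v\rangle=0\). The vertex is \emph{preserved} if all its face planes follow one vector.

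Let \(v\) be finite, and let \(n_in_j\) be a diagonal of \(C_v\). Its length \(\theta_{ij}\) is the exterior angle between the planes of \(F_i\) and \(F_j\). Let \(\xi\) be the unit vector at \(v\) in the direction of \(n_j\times n_i\). The other faces at \(v\) form two nonempty chains \(I^-\) and \(I^+\), according to the sign of \(\langle n_m,\xi\rangle\). The vertex is \emph{split with speed} \(\dot\tau\) if the planes of \(F_i\), \(F_j\) and \(I^-\) follow some vector \(\dot v\), while those of \(I^+\) follow \(\dot v+\dot\tau\xi\).

\begin{lemma}\label{lem:energy}
Suppose that \(\dot\theta_e=0\) for every edge of \(P\). Suppose that all vertices are preserved, except possibly one finite vertex which is split with speed \(\dot\tau\). Then either the deformation is induced by a Killing field, or \(\dot\tau\,\dot\theta_{ij}<0\). In particular, the first alternative holds if all vertices are preserved.
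\end{lemma}

\begin{proof}
Put \(\dot\tau=0\) if no vertex is split. Let \(\mathfrak g\) be the space of Killing fields, and let \(\mathfrak h_m\) be the subspace preserving the plane of \(F_m\). Choose \(K_m\in\mathfrak g\) inducing \(\dot n_m\). We consider maps \(s\colon P\to\mathfrak g\) with
\begin{equation}\label{eq:bc}
        s(F_m)\subset K_m+\mathfrak h_m\qquad\text{for all }m .
\end{equation}
We must either find a constant such map or prove \(\dot\tau\dot\theta_{ij}<0\).

\emph{Step 1: a differential identity.}
A map \(s\) is encoded by two vector fields. The vector \(Y(x)\) is the value at \(x\) of the Killing field \(s(x)\), and \(W(x)\) is half its curl at \(x\). In the same encoding, \(ds(u)\) is the pair
\[
        a(u)=\nabla_uY-W\times u,\qquad b(u)=\nabla_uW+Y\times u .
\]
The traces of \(a,b\) are \(\dv Y,\dv W\). Their skew parts correspond to \(\curl Y-2W\) and \(\curl W+2Y\). The equation \(d(ds)=0\) reads
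\[
 d^\nabla a(u,w)=b(w)\times u-b(u)\times w,\qquad
 d^\nabla b(u,w)=a(u)\times w-a(w)\times u .
\]
Put \(\beta(u,w)=\langle a(u),b(w)\rangle-\langle a(w),b(u)\rangle\). Evaluation on an orthonormal frame gives the identity of Hodgson and Kerckhoff \cite{HK},
\begin{equation}\label{eq:HK}
        d\beta=\bigl(q(a)+q(b)\bigr)\,d\!\Vol,
\end{equation}
where
\[
        q(a)=\tr(a^2)-(\tr a)^2=|a|^2-2|a^{\rm skew}|^2-(\tr a)^2 .
\]
Write \(J(s)=\int_P(q(a)+q(b))\).

At a point of \(F_m\), the space \(\mathfrak h_m\) consists of the pairs with \(Y\) tangent and \(W\) normal to the face. If \(s\) satisfies \eqref{eq:bc} and \(u\) is tangent to \(F_m\), then \(a(u)\) is tangent and \(b(u)\) is normal. Hence \(\beta\) restricts to zero on every face.

\emph{Step 2: a model map.}
Since \(\dot\theta_e=0\), one Killing field \(K_e\) induces the deformation of both planes at an edge \(e\). It is determined up to a translation along \(e\). Condition \eqref{eq:bc} is affine, so local solutions can be glued by a partition of unity. We construct in this way a solution \(s_0\), smooth away from the vertices, and prescribe it near the vertices as follows.

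At a finite vertex \(v\), choose each \(K_e\) to have the value \(\dot v\) at \(v\). If \(v\) is split, use the value \(\dot v+\dot\tau\xi\) for the edges of the faces in \(I^+\). Define \(s_0\) on the spherical link \(L_v\) by convex combinations of the \(K_e\). Take it equal to \(K_e\) near the corner \(e\), and use only the two adjacent corners along each side. Extend it constantly along rays from \(v\). Then \(|ds_0|=O(1/r)\), where \(r\) is the distance to \(v\).

The value of the Killing field \(s_0\) at \(v\) is \(\dot v+\dot\tau\psi\xi\). Here \(\psi\) is a function on \(L_v\), equal to \(0\) on the sides in \(I^-\) and to \(1\) on those in \(I^+\). Let \(w\) be the \(\xi\)-component of half the curl of \(s_0\) at \(v\). It has constant values \(w_i,w_j\) on the sides \(i,j\), and \(\dot\theta_{ij}=w_i-w_j\). Orient \(L_v\) by the normal pointing away from \(v\). Its boundary then runs through \(j,I^+,i,I^-\) in this order. Therefore the integral of \(\beta\) over a small sphere about \(v\) tends to
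\begin{equation}\label{eq:vertex}
        \dot\tau\int_{L_v}d\psi\wedge dw
        =\dot\tau\int_{\partial L_v}\psi\,dw
        =\dot\tau\,\dot\theta_{ij}.
\end{equation}
At a preserved vertex the limit is zero.

Now let \(v\) be ideal. Choose a null vector \(v'\) with \(\langle v,v'\rangle=-1\). Write \(n_m=\nu_m+h_mv\), with \(\nu_m\perp v,v'\). The cusp section is the Euclidean polygon \(\Delta=\{z:\langle z,\nu_m\rangle\le h_m\}\). After subtracting a Killing field we may assume that \(\dot v=cv'\). Then
\[
        \dot n_m=-ch_m^2\nu_m+\rho_m\nu_m^\perp+\dot h_mv-ch_mv'
\]
for some \(\rho_m,\dot h_m\). For consecutive faces \(F_m,F_l\), meeting along \(e\), we obtain
\[
        \dot\theta_e=\rho_l-\rho_m
        -c\,\frac{2h_mh_l-(h_m^2+h_l^2)\cos\theta_e}{\sin\theta_e}.
\]
The sum of these expressions around \(v\) is \(-2c\Area(\Delta)\). Hence \(c=0\), and all \(\rho_m\) are equal. Subtract the corresponding rotation. In the upper half-space with \(v=\infty\), the fields \(K_e\) can now be taken to be horizontal translations. Interpolate between them on \(\Delta\), and extend constantly along vertical lines. Then \(|ds_0|\) is bounded in the cusp, so the integral of \(\beta\) over a receding horosphere tends to zero.

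Thus \(ds_0\in L^2(P)\). Call \(\zeta\) \emph{homogeneous} if \(\zeta(F_m)\subset\mathfrak h_m\) for all \(m\). By Stokes' theorem, \eqref{eq:HK} and \eqref{eq:vertex},
\begin{equation}\label{eq:J}
        J(s_0+\zeta)=-\dot\tau\,\dot\theta_{ij},\qquad J(\zeta)=0
\end{equation}
for every smooth homogeneous \(\zeta\) which has compact support and vanishes near the closed edges. Such maps are dense among compactly supported homogeneous maps of class \(H^1\). To see this, truncate \(\zeta\) to make it bounded, multiply by a logarithmic cutoff around the edges, and mollify near the faces. So \eqref{eq:J} holds in this larger class.

\emph{Step 3: a harmonic map.}
Let \((Y_0,W_0)\) encode \(s_0\), and put
\[
        p_0=\curl Y_0-2W_0,\qquad q_0=\curl W_0+2Y_0 .
\]
These fields, and also \(\dv Y_0\) and \(\dv W_0\), belong to \(L^2\). The field \(q_0\) is tangent to the faces, because \(b(u)\) is normal for tangent \(u\). Let \(H_0(\curl)\) be the completion of the smooth fields supported in the interior of \(P\), in the norm \(\|\phi\|_{L^2}+\|\curl\phi\|_{L^2}\). The Lax--Milgram lemma gives \(W_1\in H_0(\curl)\) with
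\[
        \int_P\langle q_0+\curl W_1,\curl\phi\rangle+\langle4W_1-2p_0,\phi\rangle=0
        \qquad\text{for all }\phi\in H_0(\curl).
\]
Put \(Y_1=-\frac12(q_0+\curl W_1)\), \(Y=Y_0+Y_1\) and \(W=W_0+W_1\). Then
\[
        \curl Y=2W,\qquad \curl W=-2Y,
\]
and consequently \(\dv Y=\dv W=0\).

The fields \(Y_1,W_1\), their curls and their divergences lie in \(L^2\). The tangential trace of \(W_1\) is zero. Hence the normal trace of \(\curl W_1\) is zero, and so is that of \(Y_1\). On a bounded convex Euclidean domain, a field in \(L^2\) with curl and divergence in \(L^2\), and with zero normal or zero tangential trace, belongs to \(H^1\) \cite[Theorem~2.17]{ABDG}. This applies locally to \(P\). Indeed, in the conformal ball model centered at a boundary point, \(P\) is locally a convex polyhedral cone, and the change of metric adds only terms of order zero. Thus \(\zeta=(Y_1,W_1)\) is homogeneous and locally of class \(H^1\).

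Apply the second equality in \eqref{eq:J} to \(\chi\zeta\), where \(\chi\) runs through an exhausting sequence of cutoffs with bounded gradients. It bounds the \(L^2\) norm of \(d(\chi\zeta)\) by the norms of the traces and skew parts. Hence \(d\zeta\in L^2\) and \(d(\chi\zeta)\to d\zeta\) in \(L^2\). The first equality in \eqref{eq:J} therefore holds for \(s=s_0+\zeta\). For this map \(a\) and \(b\) are symmetric and traceless, so
\[
        \int_P\bigl(|a|^2+|b|^2\bigr)=-\dot\tau\,\dot\theta_{ij}.
\]
If the right-hand side is not positive, \(s\) is constant.
\end{proof}

\subsection{Changing angles and splitting a vertex}

\begin{proposition}\label{prop:moves}
Let \(P\) be a polyhedron.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every tuple sufficiently close to \((\theta_e(P))\) is the tuple of exterior angles of a nearby polytope of the same combinatorial type in the Klein model. This polytope can be chosen to depend smoothly on the tuple. It has finite volume if all vertex sums are at most \(2\pi\), and it is compact if they are less than \(2\pi\).
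\item Let \(P\) be compact, and let \(n_in_j\) be a diagonal of \(C_v\). There are polyhedra arbitrarily close to \(P\) and of smaller volume in which \(v\) is replaced by an edge between \(F_i\) and \(F_j\), while all old angles are unchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(P\) have \(f_0\) vertices, \(f_1\) edges and \(f_2\) faces. The face planes have \(3f_2\) parameters. Concurrence of the \(k\) planes at a vertex is expressed by \(k-3\) equations. The angles and the functions in these equations define a smooth map \(\Psi\) to a space of dimension
\[
        f_1+(2f_1-3f_0)=3f_2-6 .
\]
By Lemma~\ref{lem:energy}, the kernel of \(d\Psi\) has dimension \(6\). Hence \(\Psi\) is a submersion, which proves (a).

For (b), let \(t_m\) be the position at which the plane of a face in \(I^\pm\) crosses the line common to the planes of \(F_i,F_j\). We measure it in the direction \(\xi\), starting from the crossing point of one fixed face in \(I^-\). The remaining \(t_m\) can serve as the concurrence functions at \(v\). Choose a smooth family \(P_\tau\) with \(t_m=0\) on \(I^-\) and \(t_m=\tau\) on \(I^+\), keeping all other components of \(\Psi\) fixed. For small \(\tau>0\), the vertex \(v\) is replaced by an edge of length \(\tau\) between \(F_i\) and \(F_j\). At \(\tau=0\) the vertex is split with speed \(1\), so \(d\theta_{ij}/d\tau<0\) by Lemma~\ref{lem:energy}. By \eqref{eq:schlafli},
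\[
        \frac{d}{d\tau}\Vol(P_\tau)=\frac\tau2\,\frac{d\theta_{ij}}{d\tau}<0
\]
for small \(\tau>0\).
\end{proof}

The third move needs no preparation. Let \(v\) be finite, and let \(w\) be an interior point of \(C_v\). Push the supporting plane with normal \(w\) slightly into \(P\). It cuts off \(v\), leaves the old angles unchanged, and creates edges with exterior angles close to the distances \(|wn_i|\).

\section{The Euclidean case}

We use the following result, in which \(H\) is the sum of the principal curvatures and \(\|\cdot\|_{\rm tr}\) is the sum of the singular values.

\begin{theorem}[{Brendle \cite[Propositions~2.9 and~2.15]{Brendle}}]\label{thm:brendle}
Let \(\Omega\subset\RR^3\) be a compact convex domain with smooth boundary \(\Sigma\), and let \(N\colon\Sigma\to S^2\) be a smooth map of degree one. There is a nonzero \(u\in H^1(\Omega)\) with
\[
        \mathcal Q(u):=\int_\Omega|\nabla u|^2
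        +\frac12\int_\Sigma\bigl(H-\|dN\|_{\rm tr}\bigr)u^2\le0 .
\]
\end{theorem}

The cited propositions give this inequality for a nonzero tuple of harmonic spinors. Its norm is the function \(u\), by Kato's inequality.

\begin{proposition}\label{prop:euclid}
Let \(E\subset\RR^3\) be a compact convex polytope with exterior dihedral angles \(\theta_e\). If \(f\colon\Gamma(E)\to S^2\) maps each edge \(e\) to a path shorter than \(\theta_e\), then \(\deg f\ne\pm1\).
\end{proposition}

\begin{proof}
Suppose the contrary. We may assume that \(\deg f=1\) and that \(f\) is geodesic with constant speed on each edge. Identify \(\Gamma(E)\) with the set of unit normals to supporting planes along edges of \(E\). Then \(f\) has speed at most some \(\lambda<1\).

For each vertex \(v\), the curve \(f(\partial v)\) lies in an open hemisphere with some center \(z_v\). Let \(c_{v,t}\), \(0\le t\le1\), be the map of this hemisphere which multiplies distances from \(z_v\) by \(t\). It is \(1\)-Lipschitz.

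Let \(\eta,\rho>0\) be small, and put \(\eps=\rho e^{-1/\eta}\). Let \(\Omega\) be the \(\eps\)-neighborhood of \(E\). A point of \(\Sigma=\partial\Omega\) has the form \(x+\eps\nu\), where \(x\in\partial E\) and \(\nu\) is a unit normal at \(x\). Put
\[
 N(x+\eps\nu)=
 \begin{cases}
  z_v, & |x-v|\le\eps,\\
  c_{v,t}(f(\nu))\ \text{ with } t=\eta\log(|x-v|/\eps), & \eps\le|x-v|\le\rho,\\
  f(\nu), & |x-v|\ge\rho\text{ for all }v .
 \end{cases}
\]
This is a Lipschitz map of degree one. We have \(H=0\) over the faces, and \(H=1/\eps\) on the cylinders over the edges. Over the vertices \(N\) is constant. Hence
\[
        H-\|dN\|_{\rm tr}\ge(1-\lambda)H-V,
\]
where \(V=\pi\eta/(2|x-v|)\) for \(\eps\le|x-v|\le\rho\), and \(V=0\) elsewhere. With constants \(C\) depending only on \(E\),
\[
        \int_\Sigma V^2\le C\eta,\qquad \int_\Sigma V\le C\rho .
\]

Let \(\bar u\) be the mean of \(u\) over \(\Omega\). The trace inequality \(\|u-\bar u\|_{L^4(\Sigma)}\le C\|\nabla u\|_{L^2}\) holds uniformly in \(\eps\). Integrating over one cylinder, whose area is comparable to \(\eps\), we get
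\begin{equation}\label{eq:mean}
        \bar u^2\le C\int_\Sigma Hu^2+C\eps^{-1/2}\|\nabla u\|_{L^2}^2 .
\end{equation}
It follows that
\[
        \int_\Sigma Vu^2\le
        C\bigl(\sqrt\eta+\rho\eps^{-1/2}\bigr)\|\nabla u\|_{L^2}^2
        +C\rho\int_\Sigma Hu^2 .
\]
Here \(\rho\eps^{-1/2}=\rho^{1/2}e^{1/(2\eta)}\). Choose first \(\eta\) and then \(\rho\) sufficiently small. Using \eqref{eq:mean} again, we obtain \(\mathcal Q(u)\ge c\|u\|_{H^1}^2\) for some \(c>0\) and all \(u\).

The surface \(\Sigma\) is of class \(C^{1,1}\). Mollify the gauge function of \(\Omega\) and the map \(N\). This gives smooth convex surfaces converging to \(\Sigma\) in \(C^1\), with smooth maps of degree one. After radial identification, the functions \(H-\|dN\|_{\rm tr}\) are bounded and converge in \(L^2\). By the trace inequality, the corresponding quadratic forms are eventually positive definite. This contradicts Theorem~\ref{thm:brendle}.
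\end{proof}

\section{Existence of a minimizer}

Fix a finite set \(S\subset X\) containing the cone points, and let \(\mu>1\). A sequence of nets of a polyhedron \(R\) on \(X\) is \emph{\(\mu\)-admissible} if their vertices lie in \(S\) and
\[
        \limsup\,\mu|e|\le\theta_e(R)\qquad\text{for every edge }e .
\]
The edges are allowed to pass through unused points of \(S\). Let \(\cF_\mu\) be the class of polyhedra which have such a sequence. A polyhedron in \(\cF_\mu\) has at most \(|S|\) faces. Its exterior angles are at least \(\theta_*\), the smallest distance between two points of \(S\). Since \(\mu>1\), Lemma~\ref{lem:degree} applies to all but finitely many nets of an admissible sequence.

\begin{proposition}\label{prop:exist}
If \(\cF_\mu\) is nonempty, it contains a polyhedron of least volume.
\end{proposition}

The proof occupies this section. We pass to subsequences without comment.

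\subsection{Limits of edges}

Let \(R_k\) be polyhedra with a common dual graph \(\Gamma\) and with exterior angles at least \(\theta_*\). Choose base points \(o_k\in R_k\), and move them to the center of the Klein ball. We may assume that all vertices and all face half-spaces converge. The limit \(R_\infty\) is a convex polytope, possibly of dimension less than three. Call the limits of the vertices \emph{cluster points}. Let \(V_x\) be the set of vertices converging to a cluster point \(x\).

\begin{lemma}\label{lem:edges}
Suppose that \(\dim R_\infty\ge1\). Every edge of \(R_k\) converges into the \(1\)-skeleton of \(R_\infty\), which is divided into segments by the cluster points. For such a segment \(\sigma\), the edges whose limits contain \(\sigma\) form a path \(\gamma_\sigma\) in \(\Gamma\). The sum of their exterior angles tends to a number \(\Theta_\sigma\), and the following hold.
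\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \(\dim R_\infty=1\), then \(\gamma_\sigma\) is closed and \(\Theta_\sigma=2\pi\).
\item If \(\dim R_\infty=2\), then exactly two faces have two-dimensional limits, \(\gamma_\sigma\) joins them, and \(\Theta_\sigma=\pi\).
\item If \(\dim R_\infty=3\), then each face of \(R_\infty\) is the limit of exactly one face. The path \(\gamma_\sigma\) joins the two faces at \(\sigma\), and \(\Theta_\sigma\) is the exterior angle of \(R_\infty\) at \(\sigma\).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an edge converges to a nondegenerate segment. Let \(y\) be an interior point of this segment which is not a cluster point. Cut \(R_k\) by the hyperbolic plane through \(y\) orthogonal to the segment. The section is a convex polygon converging to the section of \(R_\infty\). The edge becomes orthogonal to the plane. It therefore gives a corner of the polygon, with exterior angle \(\theta_e+o(1)\ge\theta_*+o(1)\). Hence \(y\) is an extreme point of the limiting section, and lies in the \(1\)-skeleton of \(R_\infty\). Since the edge graph of \(R_k\) is connected, every cluster point is an endpoint of some nondegenerate limit edge. This proves the first assertion.

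The corners converging to \(y\) are consecutive, and they are exactly the crossings with the edges whose limits contain \(\sigma\). Their exterior angles add up, in the limit, to the exterior angle of the limiting section at \(y\). This angle is \(2\pi\) for a point and \(\pi\) for an endpoint of a segment. The assertions about faces hold because no edge converges into the relative interior of a two-dimensional face of \(R_\infty\).
\end{proof}

The paths \(\gamma_\sigma\), for the segments \(\sigma\) ending at a cluster point \(x\), concatenate to a closed path \(c_x\). Its total exterior angle is at most \(2\pi+o(1)\). There are two exceptions. If \(x\) is interior to a one-dimensional limit, \(c_x\) consists of two such closed paths. If \(R_\infty\) is a point, \(c_x\) is empty. As \(1\)-chains,
\begin{equation}\label{eq:chain}
        c_x=\sum_{v\in V_x}\partial v,
\end{equation}
because an edge which passes through \(x\) without ending there occurs twice with opposite signs. If \(x\) is ideal, a plane separates \(V_x\) from the other vertices. In that case \(c_x\) is a simple cycle with total exterior angle \(2\pi+o(1)\).

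\subsection{Local degrees}

Now let \(R_k\) be a minimizing sequence in \(\cF_\mu\). Choose nets with \(\mu|e|\le\theta_e(R_k)+1/k\). We may assume that they have the same graph and the same vertices. Let \(f\) be the composition of the \(k\)-th net with \(\Phi\), and choose orientations so that \(\deg f=1\). For large \(k\), each closed path in \(c_x\) is drawn with length at most \(2\pi/\mu+o(1)<2\pi\). Define
\[
        d(x)=\frac1{4\pi}\Bigl(\sum_{v\in V_x}\cA(f(\partial v))-\cA(f(c_x))\Bigr),
\]
where the last term is summed over the closed paths of \(c_x\). By \eqref{eq:chain} this is an integer. Straightening the edges shows that it does not depend on \(k\).

\begin{lemma}\label{lem:local}
We have \(d(x)\in\{0,1\}\), and \(d(x)=0\) if \(x\in\HH^3\). If \(d(x)=0\) for all cluster points, then \(R_\infty\) is a polyhedron in \(\cF_\mu\).
\end{lemma}

\begin{proof}
Decompose each closed path of \(c_x\) into simple cycles and edges traversed back and forth. Fill the cycles by the discs of Lemma~\ref{lem:discs}(a). The regions of the vertices in \(V_x\), minus these oriented discs, form a \(2\)-cycle in \(X\). Integrating \(\Phi^*\omega\), as in Lemma~\ref{lem:degree}, shows that this cycle is \(d(x)[X]\). The discs have total area less than \(4\pi\), so some point of \(X\) lies outside them. The multiplicity at such a point is \(0\) or \(1\).

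Let \(x\in\HH^3\), and move it to the center of the Klein ball. Let the unit vectors \(m_1,\dots,m_l\) generate the tangent cone of \(R_\infty\) at \(x\). For a small fixed \(r>0\), consider the Euclidean polytope
\[
        E_k=R_k\cap\{y:\langle y,m_j\rangle\le r\text{ for }j=1,\dots,l\}.
\]
For large \(k\) it lies in a small neighborhood of \(x\). It contains exactly the vertices in \(V_x\), and it meets only faces and edges whose limits contain \(x\). The planes of these faces pass at distance \(o(1)\) from the center. Hence the Euclidean and hyperbolic angles between them differ by \(o(1)\). Since \(\mu>1\) and \(\theta_e\ge\theta_*\), the map \(f\) takes each old edge of \(\Gamma(E_k)\) to a path shorter than its Euclidean exterior angle.

The limiting normal \(n\) of an old face satisfies \(\langle n,m_j\rangle\le0\). So the exterior angle between an old face and a new face is at least \(\pi/2-o(1)\). An old face or edge which meets a new face belongs to \(c_x\). The curve \(f(c_x)\) lies in a cap of radius \(\pi/(2\mu)+o(1)\). Send all new faces to the center of this cap, and extend \(f\) geodesically to the new edges. If \(c_x\) has two components, there are two disjoint new faces, and we use one cap for each.

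Every edge of \(\Gamma(E_k)\) now has image shorter than its exterior angle. The cycles of the new vertices map into the caps, so together they contribute \(-\cA(f(c_x))\). The degree of the extended map is therefore \(d(x)\). By Proposition~\ref{prop:euclid}, \(d(x)=0\).

Finally, suppose that all \(d(x)\) vanish. Summing over \(x\) gives
\begin{equation}\label{eq:sum}
        \sum_x\cA(f(c_x))=4\pi .
\end{equation}
In dimensions zero and one the left-hand side is zero, since each closed path \(\gamma_\sigma\) occurs twice with opposite orientations. In higher dimensions each \(f(\gamma_\sigma)\) is shorter than \(\pi\). Deform these paths to geodesics without increasing their lengths. The left-hand side of \eqref{eq:sum} is continuous and belongs to \(4\pi\mathbb Z\), so it does not change. In dimension two all the geodesics coincide, and the sum is again zero. Thus \(\dim R_\infty=3\).

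Choose one segment \(\sigma\) on each edge of \(R_\infty\). The interior vertices of \(\gamma_\sigma\) are faces which converge into that edge, so the chosen paths are internally disjoint. They form a drawing of \(R_\infty\) with vertices in \(S\), and \(\mu|\gamma_\sigma|\le\Theta_\sigma+o(1)\). By \eqref{eq:sum} its degree is one. Lemma~\ref{lem:degree} shows that it is a net.
\end{proof}

\subsection{Choice of base points}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Suppose that, for every subsequence and every choice of base points, some cluster point has \(d(x)=1\). It is ideal by Lemma~\ref{lem:local}. Make a choice for which \(V=V_x\) has as few elements as possible. It has at least two, since \(d(x)=0\) for a single vertex.

Let \(o_k'\) be the point of the convex hull of \(V\) nearest to \(o_k\). Its distance from \(o_k\) tends to infinity. Use \(o_k'\) as new base points, and let \(x'\) be the new limit of \(o_k\). The geodesic from \(o_k'\) to a vertex outside \(V\) passes within bounded distance of \(o_k\). So all these vertices converge to \(x'\). A vertex in \(V\) is seen from \(o_k'\) at an angle at least \(\pi/2\) from \(o_k\), so it does not converge to \(x'\). Thus \(V_{x'}\) is the complement of \(V\), and \(d(x')=1-d(x)=0\).

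By assumption, another ideal cluster point \(x''\) has \(d(x'')=1\). Then \(V_{x''}\subset V\). The inclusion is proper, because the new base point lies in the convex hull of \(V\). This contradicts minimality.

Hence all local degrees vanish for some choice of base points, and then \(R_\infty\in\cF_\mu\). Every compact subset of its interior eventually lies in \(R_k\). Therefore \(\Vol(R_\infty)\le\liminf\Vol(R_k)\).
\end{proof}

\section{The structure of a minimizer}

Suppose that \(\cF_{\mu_0}\) is nonempty for some \(\mu_0>1\). For \(1<\mu\le\mu_0\), let \(M(\mu)\) be the least volume in \(\cF_\mu\). This function is nondecreasing, so it has a finite derivative almost everywhere.

\begin{proposition}\label{prop:structure}
Let \(M\) be differentiable at \(\mu\in(1,\mu_0)\), and let \(R\in\cF_\mu\) have least volume. Then \(R\) is compact and trivalent. Moreover, \(\Gamma(R)\) is the graph of a triangulation of \(X\) by nondegenerate convex spherical triangles, with vertex set \(S\), such that
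\[
        \theta_e(R)=\mu|e|\qquad\text{for every edge }e .
\]
\end{proposition}

\begin{proof}
Take an admissible sequence of nets. We may assume that their vertices do not move, and we omit the index of the sequence. By Lemma~\ref{lem:degree}, edges may be redrawn freely, as long as the drawing remains embedded and the upper limits of the lengths do not increase.

\emph{Step 1: \(R\) is compact.}
For \(t<1\) close to \(1\), Proposition~\ref{prop:moves} gives a compact polyhedron \(R_t\) with angles \(t\theta_e(R)\). It belongs to \(\cF_{t\mu}\). If \(R\) has an ideal vertex, some edge length of \(R_t\) tends to infinity as \(t\to1\). Then \eqref{eq:schlafli} gives
\[
        \frac{M(\mu)-M(t\mu)}{1-t}\ge\frac{\Vol(R)-\Vol(R_t)}{1-t}\longrightarrow\infty,
\]
contrary to differentiability.

\emph{Step 2: all edges are tight.}
In every admissible sequence,
\begin{equation}\label{eq:tight}
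        \mu|e|\longrightarrow\theta_e(R)\qquad\text{for every }e .
\end{equation}
Otherwise we could pass to a subsequence and decrease \(\theta_e\) slightly, using Proposition~\ref{prop:moves}(a). This would lower the volume within \(\cF_\mu\).

\emph{Step 3: \(R\) is trivalent.}
Let \(D\) be the closed region of a vertex \(v\), with corners \(x_1,\dots,x_l\). By Lemma~\ref{lem:discs}(b), the metric \(\mu d_D\) is \(\CAT(\mu^{-2})\). Majorize its boundary by a convex region \(C\subset S^2_\mu\). The majorizing map is onto, because \(D\) is a disc. Let \(y_i\in\partial C\) correspond to \(x_i\). For the side \(e\) from \(x_i\) to \(x_{i+1}\),
\[
        \mu d_D(x_i,x_{i+1})\le|y_iy_{i+1}|\le\mu|e| .
\]
The side can be redrawn near a shortest path in \(D\). Hence, by \eqref{eq:tight}, both outer terms tend to \(\theta_e(R)\). Along a subsequence, \(C\) therefore converges to a polygon with vertices \(y_i\) and with the same side lengths as \(C_v\).

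If \(l\ge4\), Lemma~\ref{lem:polygons}(a) gives a diagonal with
\[
        \limsup\,\mu d_D(x_i,x_j)<\theta_{ij}.
\]
Draw this diagonal in \(D\), and split \(v\) by Proposition~\ref{prop:moves}(b). The new polyhedron belongs to \(\cF_\mu\) and has smaller volume. Thus \(l=3\).

\emph{Step 4: every point of \(S\) is a vertex of the nets.}
Suppose that \(s\in S\) is not a vertex. After a small perturbation of the edges and passage to a subsequence, it lies in the interior of the region \(D\) of a fixed vertex \(v\). Its preimages in \(C\) subconverge to a point \(y\) of the limiting triangle, with
\[
        0<\limsup\,\mu d_D(s,x_i)\le|yy_i| .
\]
Let \(w\in C_v\) be given by Lemma~\ref{lem:polygons}(b). Cut off \(v\) by a plane with normal close to \(w\), and join \(s\) to the three corners inside \(D\). Again we obtain a polyhedron of smaller volume in \(\cF_\mu\).

\emph{Step 5: the nets converge to a geodesic triangulation.}
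For \(s\in S\), let \(U\) be the union of the closed regions at \(s\). It is a disc. All edges at \(s\) can be redrawn simultaneously near shortest paths in \(U\). Thus \eqref{eq:tight} gives \(\mu d_U(s,j)\to\theta_{sj}\) for each neighbor \(j\) of \(s\).

Let \(x\) be a point of \(\partial U\) nearest to \(s\), and let it lie on the edge \(jm\). Then \(d_U(s,j)+d_U(s,m)\le2d_X(s,x)+|jm|\), and so
\[
        2\mu\,d_X(s,x)\ge\theta_{sj}+\theta_{sm}-\theta_{jm}-o(1).
\]
The triangles \(C_v\) are nondegenerate. Hence \(U\) contains a ball \(B(s,\delta)\) whose radius does not depend on the net. An edge not incident to \(s\) avoids this ball. An edge incident to \(s\) is almost shortest in \(U\).

Parametrize the edges by arclength and pass to uniform limits. By the preceding paragraph, each limit curve leaves its endpoints as a unit-speed geodesic and does not meet \(S\) elsewhere. It is also a unit-speed geodesic near its other points. To see this, take a small round disc disjoint from \(S\), and replace every arc of the net inside it by its chord. The chords are disjoint and no length increases. If the limit were not a unit-speed geodesic there, one length would decrease by a definite amount, contrary to \eqref{eq:tight}.

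The limit edges are thus geodesic segments of lengths \(\theta_e/\mu<\pi\). They cannot cross, being limits of disjoint arcs. They cannot be tangent, since they would then coincide. So they form an embedded copy of \(\Gamma(R)\).

Each region has area at most \(2\pi\) and no interior cone point. Its boundary develops onto a nondegenerate spherical triangle, with angles \(\phi_1,\phi_2,\phi_3\), say. Modulo \(2\pi\), the angles of the region are either all \(\phi_i\) or all \(-\phi_i\). By Gauss--Bonnet, the area bound forces them to be exactly \(\phi_i\). The region then has the same area as the triangle, and develops isometrically onto it.
\end{proof}

\section{Proofs of the theorems}

\begin{lemma}\label{lem:continuity}
Let \(X=Q^\circ\) be triangulated by nondegenerate convex spherical triangles, with a simple graph \(\Gamma\) whose vertices include all cone points. Let \(R_k\) be compact polyhedra with dual graph \(\Gamma\) and \(\theta_e(R_k)\to|e|\) for all \(e\). Then \(\Vol(R_k)\to\Vol(Q)\).
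\end{lemma}

\begin{proof}
Take any subsequence, and pass to a limit \(R_\infty\) as in Section~5.1. Suppose that a cluster point \(x\) is ideal. Then \(c_x\) is a cycle of length \(2\pi\) in \(X\). Cut \(R_k\) by a plane orthogonal to a geodesic ending at \(x\), far out towards \(x\). For large \(k\) it cuts each face of \(c_x\) along a segment almost orthogonal to the two edges it meets. The exterior angles of a convex hyperbolic polygon have sum at least \(2\pi\). So on each side of the cut, the exterior angles at the original vertices of the face have sum at least \(\pi\), up to an arbitrarily small error. These two sums converge to the two angles of \(c_x\) in \(X\). Hence \(c_x\) is a closed local geodesic of length \(2\pi\), contrary to Theorem~\ref{thm:HR}.

Thus \(R_\infty\) is compact. The area of a face converges to the corresponding cone angle of \(X\) minus \(2\pi\). At least four faces therefore have limits of positive area, and \(\dim R_\infty=3\). The polar triangles of \(R_k\) converge to nondegenerate triangles which triangulate \(R_\infty^\circ\), with the same gluing and the same side lengths as in \(X\). By Theorem~\ref{thm:HR}, \(R_\infty\) is isometric to \(Q\).
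\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply all exterior angles of \(P\) by a number slightly less than \(1\). By Proposition~\ref{prop:moves} and \eqref{eq:schlafli}, we obtain a compact polyhedron \(P'\) with \(\Vol(P')<\Vol(P)\), for which the given net still satisfies the strict inequalities. Let \(S\) consist of the vertices of this net and the cone points of \(X\). Then \(P'\in\cF_{\mu_0}\) for some \(\mu_0>1\).

Choose points \(\mu_k\downarrow1\) at which \(M\) is differentiable, and minimizers \(R_k\in\cF_{\mu_k}\). Proposition~\ref{prop:structure} assigns to each \(R_k\) a triangulation of \(X\) with vertex set \(S\). There are only finitely many such triangulations, because a geodesic shorter than \(\pi\) in a \(\CAT(1)\) space is determined by its endpoints. We may assume that the triangulation is fixed. By Lemma~\ref{lem:continuity},
\[
        \Vol(P)>\Vol(P')\ge\lim\Vol(R_k)=\Vol(Q).
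\]
For the last assertion, multiply the exterior angles of the compact polyhedron \(P\) by \(t>1\). Apply the first assertion and let \(t\to1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
(a) The map \(f\) increases neither lengths nor areas. Polygonal approximations of \(f(\Gamma(P))\) are therefore nets as in the last assertion of Theorem~\ref{thm:main}. This gives the inequality. If \(f\) is an isometry, equality follows from Theorem~\ref{thm:HR}.

Suppose that the volumes are equal. Let \(w\) be an interior point of a cell \(C_v\), lying on no diagonal. We claim that \(f\) preserves the lengths of at least two of the segments \(wn_i\) from \(w\) to the vertices of \(C_v\). Otherwise there is a nearby point \(w'\) such that \(|w'n_i|\) exceeds the length of \(f(wn_i)\) for every \(i\). Cut off \(v\) by a plane with normal close to \(w'\), and add the arcs \(f(wn_i)\) to \(f(\Gamma(P))\). Theorem~\ref{thm:main} applies to the smaller polyhedron, and gives \(\Vol(P)>\Vol(Q)\).

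By Fubini's theorem along the rays from each \(n_i\), at almost every \(w\) the contraction \(df_w\) preserves the lengths of two independent vectors. It is therefore a linear isometry. A Lipschitz homeomorphism with this property is \(1\)-quasiconformal. Hence it is conformal or anticonformal away from finitely many points, and is a local isometry there. So \(f\) is an isometry.

(b) Let \(K_t\) be the \(t\)-neighborhood of \(K\), and let \(B\) be the shape operator of \(\partial K\). Along the normal flow, \(\III_{K_t}(u,u)=|\cosh t\,Bu+\sinh t\,u|^2\ge\cosh^2t\,\III_K(u,u)\). Choose compact polyhedra \(P_k\to K_t\) and \(Q_k\to L\). In an affine chart, their polars are convex surfaces converging to the smooth spacelike polars of \(K_t\) and \(L\). Their tangent planes then converge uniformly. So the radial projections onto the limits are bi-Lipschitz, with constants tending to \(1\). For large \(k\) we obtain a \(1\)-Lipschitz homeomorphism \(P_k^\circ\to Q_k^\circ\). Apply (a), and let \(k\to\infty\) and then \(t\to0\).
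\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
For \(t<1\) close to \(1\), let \(Q_t\) be the compact deformation of \(Q\) with exterior angles \(t\theta_e(Q)\). In case (a), the graph \(\Gamma(Q_t)\subset Q_t^\circ\) is a net of \(P\) with \(|e|<\theta_e(P)\).

In case (b), contract a spanning tree in each group. The resulting plane multigraph contains the triangulation \(\Gamma(Q)\) and has no other vertices. Identify this triangulation with that of \(Q_t^\circ\). Every additional edge lies in a triangle, and is either a trivial loop or parallel to a side. Draw the loops very short and the parallel edges close to the sides. Then restore the trees in small neighborhoods of the vertices. Each region lies in a small neighborhood of a triangle, so we obtain a net of \(P\) with \(|e|<\theta_e(P)\).

In both cases Theorem~\ref{thm:main} gives \(\Vol(P)>\Vol(Q_t)\), and we let \(t\to1\). Now suppose that an edge of \(P\) satisfies a strict angle inequality or lies inside a group. Decrease its exterior angle slightly, using Proposition~\ref{prop:moves}(a). The hypotheses persist and the volume of \(P\) decreases, so the inequality is strict.
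\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The graph \(\Gamma(P)\) is simple and planar, with minimum degree at least \(m\). For \(m=3,4,5\), every such graph has as a minor the graph of the tetrahedron, octahedron and icosahedron, respectively. These are theorems of Dirac, of Halin and Jung \cite{HJ}, and of Mader \cite{Mader}; see also \cite{FW}. Thus \(\Gamma(\Pi_m(\alpha))\) is a minor of \(\Gamma(P)\).

Enlarge the branch sets of the minor until they partition the vertices of \(\Gamma(P)\). This creates no new adjacencies, because the minor is a maximal planar graph. Hence \(\Pi_m(\alpha)\) is obtained from \(P\) by merging faces, and Theorem~\ref{thm:angles}(b) gives the inequality. In the case of equality, \(P\) has the combinatorial type of \(\Pi_m(\alpha)\) and all its angles equal \(\alpha\). For \(\alpha>\pi/3\) the two polars consist of congruent triangles, so Theorem~\ref{thm:HR} applies. For \(\alpha=\pi/3\), uniqueness follows from Andreev's theorem \cite{AndreevFinite}, or from the Gram matrix if \(m=3\).

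Finally, let \(P\) be trivalent and equiangular with angle \(\alpha\). The vertex links give \(\alpha\ge\pi/3\), and every face angle \(\phi\) satisfies
\[
        \cos\phi=\frac{\cos\alpha}{1-\cos\alpha}.
\]
If \(\alpha\ge\alpha_m\), then \(\phi\ge(m-2)\pi/m\), so every face has more than \(m\) sides. For \(m=3,4\), this places \(P\) in the next case of the theorem. For \(m=5\), it contradicts Euler's formula.
\end{proof}

\end{document}
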